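\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[top=3cm,bottom=3cm,left=3.4cm,right=3.4cm]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[subsection]

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\scE}{\mathscr E}
\newcommand{\sfT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\indic}{\mathds 1}
\newcommand{\id}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\gam}{{\boldsymbol\gamma}}
\newcommand{\gamH}{\gam_{\mathrm H}}
\newcommand{\op}{{\boldsymbol\rho}}
\newcommand{\opq}{{\boldsymbol q}}
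\newcommand{\n}[1]{\lvert #1\rvert}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\Nrm}[2]{\lVert #1\rVert_{#2}}
\DeclareMathOperator{\tr}{Tr}

\title[A Short Proof of the Commutator Estimates]{A Short Proof of the Commutator Estimates for Schr\"odinger Operators with Non-Smooth Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the commutator estimates of C\'ardenas and Lafleche for spectral projections of semiclassical Schr\"odinger operators in dimension three. The sharp Weyl law, on which the original proof depends, is replaced by an integration by parts against the Morawetz multiplier. The argument covers potentials of class $C^{1,\alpha}$ for every $\alpha>0$ and has no logarithmic loss. It also gives logarithm-free estimates for Hartree minimizers with Coulomb repulsion.
\end{abstract}

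\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about the ground state of free fermions in a trap $V:\R^3\to\R$, which is described by the projection
\begin{equation*}
	\gam:=\indic_{H\le 0},\qquad H=-\hbar^2\Delta+V(x),
\end{equation*}
acting on $L^2(\R^3)$. We ask how far $\gam$ is from commuting with position and momentum when $h=2\pi\hbar$ is small and $V$ has little regularity. Our purpose is to give a short proof of the main theorem of C\'ardenas and Lafleche~\cite[Theorem~1.1]{CL} on this question. The proof gives a stronger statement at no extra cost.

\subsection{Weyl's law and eigenvalues in short intervals}

By Weyl's law, the rank of $\gam$ is of order $\hbar^{-3}$. Commutators with $\gam$ are governed by the eigenvalues close to $0$, and one needs to know that these do not accumulate. The relevant bound is the \emph{local eigenvalue estimate}
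\begin{equation}\label{eq:LEE}
	\tr\indic_{[E-\hbar,E]}(H)\le C\,\hbar^{-2}.
\end{equation}
It is usually obtained by subtracting two Weyl laws with optimal remainder. For $V\in C^{1,1/2}$ such a law is a theorem of Mikkelsen~\cite{Mik}, proved by microlocal and multiscale analysis, and this is the input used in~\cite{CL}. We shall see that~\eqref{eq:LEE} is much easier than the asymptotic formula.

\subsection{Commutator estimates and semiclassical regularity}

The bounds we are after read
\begin{equation}\label{eq:comms}
	h^3\tr\n{[x,\gam]}^p\le C\,\hbar
	\quad\text{and}\quad
	h^3\tr\n{[\hbar\nabla,\gam]}^p\le C\,\hbar .
\end{equation}
Here $\n{B}^2=\sum_kB_k^*B_k$ for a vector of operators $B=(B_1,B_2,B_3)$. With the notation
\begin{equation*}
	\Nrm{B}{\cL^p}:=\big(h^3\tr\n{B}^p\big)^{1/p},
\end{equation*}
and $\Nrm{B}{\cL^\infty}$ for the operator norm, they say that both commutators are $O(\hbar^{1/p})$ in $\cL^p$. The case $p=1$ is the quantum version of the statement that $\{\n\xi^2+V(x)\le0\}$ has finite perimeter.

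Benedikter, Porta and Schlein~\cite{BPS} introduced the case $p=1$ as a hypothesis on initial data in their derivation of the Hartree--Fock dynamics. Fournais and Mikkelsen~\cite{FM} verified it for smooth potentials; see~\cite{DL} for related Hilbert--Schmidt bounds and~\cite{BBMN} for magnetic fields. For the harmonic oscillator, explicit computations show that the power of $\hbar$ is optimal~\cite{Ben,CLLS}.

Non-smooth potentials were treated in~\cite[Theorem~1.1]{CL}. There, \eqref{eq:comms} is proved for confining potentials in $C^{1,1/2}_\loc$ whose gradient grows at most exponentially, with an extra factor $\n{\ln\hbar}^{2-p}$ in the momentum bound when $p<2$. This factor is removed under an additional exponential bound on the Hessian of $V$. (As usual, such logarithms are to be read as $1+\n{\ln\hbar}$ when $\hbar$ is close to $1$.)

\subsection{Interacting particles}

Potentials of limited regularity appear in mean-field theory. For a trace-class operator $0\le\op\le\id$, let $\vr_\op(x):=h^3\op(x,x)$ be its density, and let
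\begin{equation}\label{eq:Hartree}
	\scE_\op:=h^3\tr\big((-\hbar^2\Delta+U)\,\op\big)+\frac12\iint K(x-y)\,\vr_\op(x)\,\vr_\op(y)\dd x\dd y
\end{equation}
be its Hartree energy, which is minimized with no constraint on the trace. The semiclassical limit of the minimizers was studied by Nguyen~\cite{Ng}. For $K=\kappa\n{x}^{-a}$, the bounds~\eqref{eq:comms} are obtained in~\cite[Theorem~1.5]{CL} when $a<1$. In the Coulomb case $a=1$, the momentum bound of that theorem loses a factor $\n{\ln\hbar}^{(2-p)/2}$ for $p<2$, and it is left open there whether the loss is necessary.

\subsection{Main results}

\subsubsection{The linear case}

We assume that, for some $\alpha\in(0,1]$ and $\beta\ge0$,
\begin{equation}\tag{H}\label{hyp}
	V\in C^{1,\alpha}_\loc(\R^3),\qquad
	\lim_{\n x\to\infty}V(x)=\infty,\qquad
	e^{-\beta\n x}\,\nabla V\in L^\infty(\R^3).
\end{equation}
The potential may depend on $\hbar$, provided these three conditions hold uniformly.

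\begin{thm}\label{thm:linear}
	Let $V$ satisfy~\eqref{hyp} and let $\gam=\indic_{H\le0}$. There is a constant $C$ such that for all $\hbar\in(0,1)$ and $p\in[1,\infty]$,
	\begin{equation}\label{eq:main}
		\Nrm{[x,\gam]}{\cL^p}+\Nrm{[\hbar\nabla,\gam]}{\cL^p}\le C\,\hbar^{1/p}.
	\end{equation}
	In particular, \eqref{eq:comms} holds for every $p\in[1,\infty)$.
\end{thm}

\begin{remark}
	For $\alpha=1/2$, Hypothesis~\eqref{hyp} is that of~\cite[Theorem~1.1]{CL}. Both parts of that theorem are therefore contained in Theorem~\ref{thm:linear}, which shows that neither the logarithm nor the condition on the Hessian is needed. For potentials that are only locally Lipschitz, see Remark~\ref{rk:Lip}.
\end{remark}

Let $\tau_z\varphi(x)=e^{i\xi_0\cdot x/\hbar}\varphi(x-x_0)$ for $z=(x_0,\xi_0)\in\R^6$, and let $\sfT_z\gam=\tau_z\gam\,\tau_z^*$. We also recover \cite[Corollary~1.2 and Theorem~1.3]{CL}, without logarithms.

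\begin{cor}\label{cor:Besov}
	In the setting of Theorem~\ref{thm:linear}, there is a constant $C$ such that for all $\hbar\in(0,1)$, $p\in[1,\infty]$ and $z\in\R^6$,
	\begin{equation*}
		\Nrm{\nabla\vr_\gam}{L^1}\le C
		\quad\text{and}\quad
		\Nrm{\sfT_z\gam-\gam}{\cL^p}\le C\min\big(\n z\,\hbar^{1/p-1},\,\n z^{1/p},\,1\big).
	\end{equation*}
\end{cor}

\subsubsection{The interacting case}

The next result shows that the logarithm can be removed in the Coulomb case as well.

\begin{thm}\label{thm:Hartree}
	Let $U$ satisfy~\eqref{hyp} and let $K(x)=\kappa\n x^{-a}$ with $\kappa\ge0$ and $a\in[0,1]$. There is a constant $C$ such that for all $\hbar\in(0,1)$ and $p\in[1,\infty]$, every minimizer $\gamH$ of~\eqref{eq:Hartree} satisfies
	\begin{equation*}
		\Nrm{[x,\gamH]}{\cL^p}+\Nrm{[\hbar\nabla,\gamH]}{\cL^p}\le C\,\hbar^{1/p}.
	\end{equation*}
\end{thm}

\begin{remark}
	The traps in~\cite[Theorem~1.5]{CL} tend to infinity and obey $e^{-\beta\n x}\nabla^2U\in L^\infty$. They satisfy~\eqref{hyp} with $\alpha=1$ and with $\beta+1$ in place of $\beta$. The commutator bounds are applied in~\cite{CL} to rates of convergence in the local Weyl law; we do not revisit those applications.
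\end{remark}

\subsection{Strategy of proof}

Apart from Agmon's estimate for a single eigenfunction, the proof of Theorem~\ref{thm:linear} has two steps.

First, we prove~\eqref{eq:LEE} directly. Testing $(H-E)u$ against $\partial_ru+u/r$, where $r=\n{x-y}$, produces the boundary term $2\pi\hbar^2u(y)^2$. This bounds pointwise all the functions in the range of $\indic_{[E-\hbar,E]}(H)$, and so bounds the dimension of that range. The multiplier is due to Morawetz~\cite{Mor}; it was used for the Schr\"odinger equation by Lin and Strauss~\cite{LS} and for the Helmholtz equation by Perthame and Vega~\cite{PV}. Pointwise bounds of this kind on spectral clusters are known by other methods: see Koch, Tataru and Zworski~\cite{KTZ} for smooth potentials, and Smith~\cite{Smi} for Lipschitz metrics.

Second, we treat one eigenfunction at a time. If $H\psi=\lambda\psi$ with $\lambda<-\hbar$, we show that the parts of $x\psi$ and $\hbar\nabla\psi$ of positive energy have norm $O((\hbar/\n\lambda)^{1+\alpha})$. By~\eqref{eq:LEE} these norms add up to $O(\hbar^{-2})$, and the triangle inequality concludes. The idea of combining~\eqref{eq:LEE} with repeated commutation by $H$, each time dividing by a spectral gap, comes from~\cite{FM} and~\cite{CL}. Smoothing a rough potential at an $\hbar$-dependent scale is also a standard device, see~\cite{Mik}. Here the scale is $\hbar/\n\lambda$, so it changes with the eigenfunction. This removes the logarithm, and it replaces the commutators with $(H+\mu)^{1/2}$ used in~\cite{CL}.

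No result of the papers just mentioned is used in the proofs.

\section{A priori estimates}\label{sec:apriori}

\subsection{Notation}

We write $\nrm{\cdot}$ for the norm of $L^2(\R^3)$ and $B_r=\{\n x<r\}$. We may assume $\beta\ge1$ in~\eqref{hyp}, and we set $b=\beta+1$. There are then constants $M,R,L\ge1$, independent of $\hbar$, such that
\begin{gather}
	V\ge-M\ \text{ on }\R^3,\qquad V\ge1+b^2\ \text{ outside }B_R,\label{eq:V1}\\
	\n{\nabla V(x)}\le L\,e^{\beta\n x}\ \text{ on }\R^3,\qquad
	\n{\nabla V(x)-\nabla V(y)}\le L\n{x-y}^\alpha\ \text{ on }B_{R+2}.\label{eq:V2}
\end{gather}
In Sections~\ref{sec:apriori} and~\ref{sec:com}, the letter $C$ denotes constants that depend only on $M,R,L,\alpha,\beta$. We fix $\chi\in C_c^\infty(B_{R+2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{R+1}$.

In the rest of this section we only use that $V$ is locally bounded, tends to infinity and satisfies~\eqref{eq:V1}. For such potentials, $H$ is essentially self-adjoint on $C_c^\infty(\R^3)$ and has compact resolvent~\cite[Theorems~X.28 and~XIII.67]{RS}. Its domain thus consists of all $u\in L^2$ for which the distribution $-\hbar^2\Delta u+Vu$ is in $L^2$. Such functions belong to $H^2_\loc$, hence are continuous, and they lie in the form domain $H^1\cap L^2(\n V\dd x)$.

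We choose an orthonormal basis of real eigenfunctions $\psi_j$, with eigenvalues $\lambda_1\le\lambda_2\le\dots$, so that $\gam=\sum_{j\le N}\lvert\psi_j\rangle\langle\psi_j\rvert$ with $N=\tr\gam$.

\subsection{Energy and Agmon estimates}

Since $V\ge-M$, we have $\lambda_j\in[-M,0]$ for $j\le N$, and
\begin{equation}\label{eq:kin}
	\nrm{\hbar\nabla u}^2=\langle u,Hu\rangle-\int V\n u^2\le M\nrm u^2
	\quad\text{for all }u\text{ in the range of }\gam.
\end{equation}
The following lemma is a basic case of Agmon's estimate~\cite{Ag}.

\begin{lem}\label{lem:Agmon}
	For $j\le N$,
	\begin{equation}\label{eq:Agmon}
		\int_{B_R}\psi_j^2\ge\frac1{M+1}
		\quad\text{and}\quad
		\nrm{\indic_{\n x\ge R+1}\,e^{\beta\n x}\,\psi_j}\le C\,e^{-1/\hbar}.
	\end{equation}
\end{lem}

\begin{proof}
	Write $\psi=\psi_j$. For $m>0$, let $\phi=b\min((\n x-R)_+,m)$ and $w=e^{\phi/\hbar}$. Since $w$ is bounded and Lipschitz, we can test the eigenvalue equation against $w^2\psi$. This gives
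	\begin{equation*}
		\nrm{\hbar\nabla(w\psi)}^2+\int\big(V-\n{\nabla\phi}^2\big)\,w^2\psi^2=\lambda_j\nrm{w\psi}^2\le0 .
	\end{equation*}
	On $B_R$ we have $\phi=0$ and $V\ge-M$, while outside $V-\n{\nabla\phi}^2\ge1$. Letting $m\to\infty$, we get
	\begin{equation*}
		\int_{\n x\ge R}e^{2b(\n x-R)/\hbar}\,\psi^2\le M\int_{B_R}\psi^2 .
	\end{equation*}
	The left-hand side is at least $1-\int_{B_R}\psi^2$, which proves the first bound. The second one follows because $\beta\n x\le\beta R+b(\n x-R)/\hbar-1/\hbar$ when $\n x\ge R+1$ and $\hbar<1$.
\end{proof}

\section{Commutator estimates}\label{sec:com}

\subsection{Motivation}

If $V$ is radial, every normalized radial eigenfunction of $H$ satisfies the classical identity (see e.g.~\cite{QR})
\begin{equation*}
	4\pi\hbar^2\,\psi(0)^2=\int\partial_rV\,\psi^2 .
\end{equation*}
So $\psi(0)^2=O(\hbar^{-2})$, which is the order appearing in~\eqref{eq:LEE}, and only one derivative of $V$ is involved. Without radial symmetry, the angular part of the Laplacian adds a term with a favorable sign. An inequality therefore survives, at every point and for approximate eigenfunctions too.

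\subsection{Eigenvalue estimates}

\begin{lem}[Morawetz inequality]\label{lem:Morawetz}
	Let $V$ be Lipschitz on an open ball $B\subset\R^3$, and let $u\in H^2(\R^3)$ be real with compact support in $B$. Then for all $y\in B$ and $E\in\R$,
	\begin{equation*}
		2\pi\hbar^2\,u(y)^2\le\nrm{(H-E)u}\,\nrm{\nabla u}+\tfrac12\Nrm{\nabla V}{L^\infty(B)}\nrm u^2 .
	\end{equation*}
\end{lem}

\begin{proof}
	Convergence in $H^2(\R^3)$ implies uniform convergence, so we may assume $u\in C_c^\infty(B)$. Use polar coordinates $x=y+r\omega$, and set $v(r,\omega)=r\,u(y+r\omega)$. Then
	\begin{equation}\label{eq:polar}
		r\,(H-E)u=-\hbar^2\,\partial_r^2v-\hbar^2\,r^{-2}\Delta_\omega v+(V-E)\,v .
	\end{equation}
	We multiply by $\partial_rv$ and integrate over $(0,\infty)\times\mathbb S^2$ with respect to $\dd r\dd\omega$. At $r=0$ we have $v=0$, $\partial_rv=u(y)$ and $\nabla_\omega v=O(r^2)$. Integrating by parts, we find for the three terms on the right
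	\begin{align*}
		-\iint\partial_r^2v\,\partial_rv&=2\pi\,u(y)^2,\\
		-\iint r^{-2}\Delta_\omega v\,\partial_rv&=\frac12\iint r^{-2}\,\partial_r\n{\nabla_\omega v}^2=\iint r^{-3}\n{\nabla_\omega v}^2\ge0,\\
		\iint(V-E)\,v\,\partial_rv&=-\frac12\iint\partial_rV\,v^2\ge-\frac12\Nrm{\nabla V}{L^\infty(B)}\nrm u^2 .
	\end{align*}
	Finally, $(\partial_rv)^2=r^2(\partial_ru)^2+\partial_r(ru^2)$, so that $\iint(\partial_rv)^2\le\nrm{\nabla u}^2$. By the Cauchy--Schwarz inequality, the left-hand side of~\eqref{eq:polar} thus contributes at most $\nrm{(H-E)u}\,\nrm{\nabla u}$.
\end{proof}

\begin{prop}[Local eigenvalue estimate]\label{prop:LEE}
	For every $E\le0$, the operator $H$ has at most $C\hbar^{-2}$ eigenvalues in $[E-\hbar,E]$, counted with multiplicity.
\end{prop}

\begin{proof}
	Let $J=\{j:\lambda_j\in[E-\hbar,E]\}$, and let $u$ be a real linear combination of the $\psi_j$ with $j\in J$. Then $\nrm{(H-E)u}\le\hbar\nrm u$ and
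	\begin{equation*}
		(H-E)(\chi u)=\chi\,(H-E)u-2\hbar^2\,\nabla\chi\cdot\nabla u-\hbar^2(\Delta\chi)\,u .
	\end{equation*}
	By~\eqref{eq:kin}, we get $\nrm{(H-E)(\chi u)}\le C\hbar\nrm u$ and $\nrm{\nabla(\chi u)}\le C\hbar^{-1}\nrm u$. Lemma~\ref{lem:Morawetz}, applied to $\chi u$ on $B_{R+2}$, gives
	\begin{equation*}
		u(y)^2\le C\hbar^{-2}\nrm u^2\quad\text{for all }y\in B_R .
	\end{equation*}
	For fixed $y\in B_R$, choose $u=\sum_{j\in J}\psi_j(y)\,\psi_j$. Both $u(y)$ and $\nrm u^2$ are then equal to $\sum_{j\in J}\psi_j(y)^2$, so this sum is at most $C\hbar^{-2}$. By the first bound in~\eqref{eq:Agmon},
	\begin{equation*}
		\# J\le(M+1)\int_{B_R}\sum_{j\in J}\psi_j(y)^2\dd y\le C\hbar^{-2}.\qedhere
	\end{equation*}
\end{proof}

For $j\le N$, we set
\begin{equation*}
	\eps_j:=\frac{\hbar}{\max(\hbar,\n{\lambda_j})}\in(0,1].
\end{equation*}
Cover $[-M,0]$ by the intervals $[-(n+1)\hbar,-n\hbar]$ with integers $0\le n\le M/\hbar$. On the $n$-th one, $\eps_j\le1/\max(1,n)$. Hence Proposition~\ref{prop:LEE} gives
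\begin{equation}\label{eq:sum}
	N\le C\hbar^{-3}
	\quad\text{and}\quad
	\sum_{j\le N}\eps_j^{1+\alpha}\le C\hbar^{-2}\Big(1+\sum_{n\ge1}n^{-1-\alpha}\Big)\le C\hbar^{-2}.
\end{equation}

\subsection{Bounds for a single eigenfunction}

Let $Q:=\id-\gam=\indic_{H>0}$.

\begin{prop}\label{prop:single}
	For $j\le N$ and $k\in\{1,2,3\}$,
	\begin{equation*}
		\nrm{Q\,x_k\psi_j}+\nrm{Q\,\hbar\partial_k\psi_j}\le C\,\eps_j^{1+\alpha}.
	\end{equation*}
\end{prop}

\begin{proof}
	We drop the index $j$. By~\eqref{eq:V2}, \eqref{eq:kin} and~\eqref{eq:Agmon}, the functions $x_k\psi$, $\hbar\partial_k\psi$ and $(\partial_kV)\psi$ have norm at most $C$. This settles the case $\eps=1$, so we assume $\lambda<-\hbar$ and $\eps=\hbar/\n\lambda$. On the range of $Q$ we have $H-\lambda\ge\n\lambda$. Therefore, for every $\varphi$ in the domain of $H$,
	\begin{equation}\label{eq:gap}
		\nrm{Q\varphi}\le\frac\eps\hbar\,\nrm{Q\,(H-\lambda)\varphi}.
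	\end{equation}
	The eigenvalue equation implies, in the sense of distributions,
	\begin{equation*}
		(H-\lambda)(x_k\psi)=-2\hbar^2\partial_k\psi
		\quad\text{and}\quad
		(H-\lambda)(\partial_k\psi)=-(\partial_kV)\psi .
	\end{equation*}
	The right-hand sides are in $L^2$, so~\eqref{eq:gap} applies to $x_k\psi$ and $\partial_k\psi$, and yields
	\begin{equation}\label{eq:chain}
		\nrm{Q\,x_k\psi}\le2\eps\,\nrm{Q\,\hbar\partial_k\psi}
		\quad\text{and}\quad
		\nrm{Q\,\hbar\partial_k\psi}\le\eps\,\nrm{Q\,(\partial_kV)\psi}.
	\end{equation}

	It remains to show that $\nrm{Q\,(\partial_kV)\psi}\le C\eps^\alpha$. The function $W=\chi\,\partial_kV$ is $\alpha$-H\"older on $\R^3$. Let $W_\eps$ be its convolution with $\eps^{-3}\eta(\cdot/\eps)$, where $\eta\in C_c^\infty$ is fixed and has integral~$1$. Since the derivatives of $\eta$ have integral $0$,
	\begin{equation*}
		\Nrm{W-W_\eps}{L^\infty}+\eps\Nrm{\nabla W_\eps}{L^\infty}+\eps^2\Nrm{\Delta W_\eps}{L^\infty}\le C\eps^\alpha .
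	\end{equation*}
	Note also that $\hbar=\n\lambda\eps\le M\eps$. Together with~\eqref{eq:Agmon}, this gives
	\begin{equation*}
		\nrm{(\partial_kV-W_\eps)\psi}\le\nrm{(1-\chi)(\partial_kV)\psi}+\Nrm{W-W_\eps}{L^\infty}\le Ce^{-1/\hbar}+C\eps^\alpha\le C\eps^\alpha .
	\end{equation*}
	On the other hand, $(H-\lambda)(W_\eps\psi)=-2\hbar^2\,\nabla W_\eps\cdot\nabla\psi-\hbar^2(\Delta W_\eps)\psi$. By~\eqref{eq:gap} and~\eqref{eq:kin},
	\begin{equation*}
		\nrm{Q\,W_\eps\psi}\le2\sqrt M\,\eps\Nrm{\nabla W_\eps}{L^\infty}+\eps\hbar\Nrm{\Delta W_\eps}{L^\infty}\le C\eps^\alpha .
	\end{equation*}
	Adding the last two estimates completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear} and Corollary~\ref{cor:Besov}}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
	By the triangle inequality, it is enough to consider one component $A=x_k$ or $A=-i\hbar\partial_k$. Since $A$ is self-adjoint,
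	\begin{equation*}
		[A,\gam]=QA\gam-(QA\gam)^*,\qquad
		QA\gam=\sum_{j\le N}\lvert QA\psi_j\rangle\langle\psi_j\rvert .
	\end{equation*}
	The $j$-th term has trace norm $\nrm{QA\psi_j}$. By Proposition~\ref{prop:single} and~\eqref{eq:sum},
	\begin{equation*}
		\Nrm{[A,\gam]}{\cL^1}\le2h^3\sum_{j\le N}\nrm{QA\psi_j}\le C\,h^3\sum_{j\le N}\eps_j^{1+\alpha}\le C\,\hbar .
	\end{equation*}
	Next, we claim that
	\begin{equation}\label{eq:opnorm}
		\Nrm{A\gam}{\cL^\infty}\le C .
	\end{equation}
	For the momentum, this is~\eqref{eq:kin}. For the position, \eqref{eq:Agmon} and~\eqref{eq:sum} give
	\begin{equation*}
		\Nrm{x_k\gam}{\cL^\infty}\le R+1+\sum_{j\le N}\nrm{\indic_{\n x\ge R+1}\,x_k\psi_j}\le R+1+C\hbar^{-3}e^{-1/\hbar}\le C .
	\end{equation*}
	Thus~\eqref{eq:main} holds for $p=1$ and $p=\infty$. The other exponents follow from the inequality $\Nrm B{\cL^p}^p\le\Nrm B{\cL^\infty}^{p-1}\Nrm B{\cL^1}$.
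\end{proof}

\begin{remark}[Lipschitz potentials]\label{rk:Lip}
	The H\"older continuity of $\nabla V$ was used only after~\eqref{eq:chain}. Suppose that $V$ is just locally Lipschitz and satisfies the last two conditions in~\eqref{hyp}. Then~\eqref{eq:chain} still gives $\nrm{Q\,x_k\psi_j}\le C\eps_j^2$ and $\nrm{Q\,\hbar\partial_k\psi_j}\le C\eps_j$. For $p\in[1,2]$, Jensen's inequality shows that $\tr\n{QA\gam}^p\le\sum_{j\le N}\nrm{QA\psi_j}^p$. Summing as in~\eqref{eq:sum}, and using~\eqref{eq:opnorm} for $p>2$, we obtain all the bounds~\eqref{eq:comms} except the momentum bound for $p=1$. That one holds with an extra factor $1+\n{\ln\hbar}$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:Besov}]
	For $\varphi\in C_c^\infty$ we have $\int\varphi\,\partial_k\vr_\gam=h^3\tr(\varphi\,[\partial_k,\gam])$. Hence $\Nrm{\partial_k\vr_\gam}{L^1}\le\Nrm{[\partial_k,\gam]}{\cL^1}\le C$.

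	Up to a phase, $\tau_z$ equals $e^{iA_z/\hbar}$ with $A_z=\xi_0\cdot x+i\hbar\,x_0\cdot\nabla$. It follows that $\frac{\dd}{\dd t}\sfT_{tz}\gam=\frac i\hbar\sfT_{tz}[A_z,\gam]$, and~\eqref{eq:main} gives $\Nrm{\sfT_z\gam-\gam}{\cL^p}\le C\n z\,\hbar^{1/p-1}$. Taking $p=1$ and recalling that $h^3N\le C$, we find $\Nrm{\sfT_z\gam-\gam}{\cL^1}\le C\min(\n z,1)$. Since $\Nrm{\sfT_z\gam-\gam}{\cL^\infty}\le1$, we conclude that $\Nrm{\sfT_z\gam-\gam}{\cL^p}\le C\min(\n z,1)^{1/p}$.
\end{proof}

\section{Interacting case: Hartree theory}

As in~\cite{CL}, we apply the linear theory to the mean-field operator and treat its kernel separately. Given a minimizer $\gamH$, we write
\begin{equation*}
	\vr:=\vr_{\gamH},\qquad V:=U+K*\vr,\qquad H:=-\hbar^2\Delta+V,\qquad\gam:=\indic_{H\le0}.
\end{equation*}
Constants now depend on $\kappa$, $a$, and the parameters in~\eqref{eq:V1}--\eqref{eq:V2} for $U$.

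\subsection{A priori estimates}

Since $\scE_{\gamH}\le\scE_0=0$, the kinetic energy of $\gamH$ is finite. By Hardy's inequality, $\n{x-y}^{-a}\le1+\n{x-y}^{-2}\le\id-4\Delta_x$ for every $y$, so $K*\vr$ is bounded for each fixed $\hbar$. Moreover $V\ge U$, so $V$ satisfies~\eqref{eq:V1} with the same constants as $U$. Section~\ref{sec:apriori} therefore applies to $H$. We first recall the Euler--Lagrange equation (compare~\cite{Ng,CL}).

\begin{lem}\label{lem:EL}
	We have $\gamH=\gam-\opq$ with $0\le\opq\le\indic_{H=0}$.
\end{lem}

\begin{proof}
	The derivative of $t\mapsto\scE_{(1-t)\gamH+t\gam}$ at $t=0$ is nonnegative, that is,
	\begin{equation*}
		\sum_{j\ge1}\lambda_j\big(\indic_{\lambda_j\le0}-\langle\psi_j,\gamH\psi_j\rangle\big)\ge0 .
	\end{equation*}
	As $0\le\gamH\le\id$, every term is nonpositive, so every term vanishes. Hence $\gamH\psi_j=\psi_j$ if $\lambda_j<0$, and $\gamH\psi_j=0$ if $\lambda_j>0$. This proves the lemma.
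\end{proof}

\begin{lem}\label{lem:field}
	We have $\Nrm\vr{L^1}+\Nrm\vr{L^\infty}\le C$, and $V$ satisfies~\eqref{hyp} with H\"older exponent $\min(\alpha,1/2)$, uniformly in $\hbar$ and in the choice of $\gamH$.
\end{lem}

\begin{proof}
	Since $V\ge-M$, the Trotter product formula gives $\n{e^{-H}f}\le e^Me^{\hbar^2\Delta}\n f$. The kernel of $e^{\hbar^2\Delta}$ is a Gaussian of $L^2$ norm $(8\pi\hbar^2)^{-3/4}$. For $u$ in the range of $\gam$, we take $f=e^Hu$, which satisfies $\nrm f\le\nrm u$, and obtain $\Nrm u{L^\infty}^2\le C\hbar^{-3}\nrm u^2$. As in the proof of Proposition~\ref{prop:LEE}, it follows that $\sum_{j\le N}\psi_j(y)^2\le C\hbar^{-3}$ for all $y$, and then that $N\le C\hbar^{-3}$. Because $\gamH\le\gam$, this gives the bounds on $\vr$.

	Splitting the integral at distance $1$, we deduce that $\Nrm{\n x^{-s}*\vr}{L^\infty}\le C_s$ for $s\in[0,3)$. In particular, $K*\vr$ and $\nabla K*\vr$ are uniformly bounded. Moreover,
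	\begin{equation*}
		\n{\nabla K(x+z)-\nabla K(x)}\le C\n z^{1/2}\big(\n x^{-a-3/2}+\n{x+z}^{-a-3/2}\big).
	\end{equation*}
	For $\n z\le\n x/2$ this follows from the mean value theorem. Otherwise $\n x$ and $\n{x+z}$ are both at most $3\n z$, and the two terms can be bounded separately. Since $a+3/2<3$, the function $\nabla K*\vr$ is uniformly $\frac12$-H\"older.
\end{proof}

\subsection{Commutator estimates}

\begin{proof}[Proof of Theorem~\ref{thm:Hartree}]
	By Lemma~\ref{lem:field}, all the results of Section~\ref{sec:com} apply to $H$. In particular $\gam$ satisfies~\eqref{eq:main}, and by Lemma~\ref{lem:EL} it remains to estimate $[A,\opq]$ for $A=x_k$ and $A=-i\hbar\partial_k$. Proposition~\ref{prop:LEE} shows that $\opq$ has rank at most $C\hbar^{-2}$, so $\Nrm\opq{\cL^p}\le C\hbar^{1/p}$. Using $\opq=\gam\,\opq$ and~\eqref{eq:opnorm}, we conclude that
	\begin{equation*}
		\Nrm{[A,\opq]}{\cL^p}\le2\,\Nrm{A\gam}{\cL^\infty}\Nrm\opq{\cL^p}\le C\,\hbar^{1/p}.\qedhere
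	\end{equation*}
\end{proof}

\end{document}
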